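\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\tilt}{tilt}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\Findim}{Findim}

\newcommand{\ModA}{\mathrm{Mod}\text{-}A}
\newcommand{\modA}{\mathrm{mod}\text{-}A}
\newcommand{\Ucal}{\mathcal{U}}
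\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\ra}{\longrightarrow}

\begin{document}

\title[The Wakamatsu tilting conjecture]{The Wakamatsu tilting conjecture for silting-discrete algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that silting-discrete algebras satisfy the Wakamatsu tilting conjecture and the generalised Nakayama conjecture, and that their big and little finitistic dimensions agree. Each of these statements is false for general finite dimensional algebras. The proof has two parts. First, an algebra has finitely many basic tilting modules of projective dimension at most $n$ if and only if it has no large ones. Second, a Wakamatsu tilting module that is a proper summand of a tilting module gives rise to derived equivalent algebras with arbitrarily many parallel arrows.
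\end{abstract}

\maketitle

\section*{Introduction}
The Wakamatsu tilting conjecture of Beligiannis and Reiten \cite{BR} predicts that a Wakamatsu tilting module of finite projective dimension is tilting. It is closely tied to the generalised Nakayama conjecture \cite{AR} and to the question of whether an almost complete tilting module has finitely many complements, see \cite{BS,MR}. It holds for Gorenstein algebras and, more generally, under finiteness assumptions on finitistic dimensions \cite{MR}; further criteria are given in \cite{DMT,Wei}. Recently, counterexamples to all three conjectures, and to the finiteness of the little finitistic dimension, have appeared in \cite{O1,O2}. The equality of the big and little finitistic dimensions was disproved much earlier \cite{ZH}. One may therefore ask which structural properties of an algebra exclude such behaviour.

We consider the main finiteness condition of silting theory. An algebra is silting-discrete if it has only finitely many basic silting complexes in each bounded range of degrees \cite{A,AM}. Such algebras can be wild and of infinite global dimension, and they have not been classified. Their silting theory is well understood in any \emph{bounded} range: presilting complexes have complements \cite{AM}, and bounded silting complexes of large projective modules are equivalent to compact ones \cite{APV}. The Wakamatsu tilting conjecture, however, concerns an unbounded sequence of mutations, and Example~\ref{ex} shows that it can fail for an algebra with only finitely many tilting modules of each projective dimension.

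We prove that silting-discrete algebras satisfy the Wakamatsu tilting conjecture. They also satisfy the generalised Nakayama conjecture and the conjecture on complements, and their big and little finitistic dimensions are equal (Theorem~\ref{main}). The main observation is that a bound on the number of parallel arrows in the quivers of the tilted algebras bounds the \emph{dimensions} of the modules that arise by repeatedly mutating the same summand. This needs no discreteness assumption, and it shows that every counterexample to the generalised Nakayama conjecture is derived equivalent to algebras with arbitrarily large Kronecker quotients. We also characterise the algebras without large tilting modules (Theorem~\ref{char}). We do not prove that the finitistic dimension of a silting-discrete algebra is finite; see Remark~\ref{open}.

\subsection*{Notation}
All algebras are finite dimensional over an algebraically closed field $K$, and $A$ denotes a basic algebra. We write $\ModA$ for the category of right $A$-modules, $\modA$ for the finite dimensional ones, and $D=\Hom_K(-,K)$. Unadorned morphism spaces are taken in the derived category $\mathsf{D}(A)$ of $\ModA$, and $\per A$ is its subcategory of perfect complexes. For a class of modules $\Mcal$ we put
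$$\Mcal^\perp=\{X\in\ModA\mid \Ext^i_A(M,X)=0\text{ for all }M\in\Mcal,\ i>0\},$$
and we define ${}^\perp\Mcal$ dually. A module $M$ is \emph{self-orthogonal} if $M\in M^\perp$. The suprema of the finite projective dimensions attained in $\modA$ and in $\ModA$ are denoted by $\findim A$ and $\Findim A$, respectively.

\section{Silting objects and tilting modules}

\subsection{Silting objects}
We begin with the facts about mutation that will be needed.

\begin{definition}\cite{AI}
An object $T$ of $\per A$ is \emph{silting} if $\Hom(T,T[i])=0$ for all $i>0$ and $T$ generates $\per A$ as a thick subcategory. Its \emph{aisle} is
$$\Ucal_T=\{Y\in\mathsf{D}(A)\mid \Hom(T,Y[i])=0\text{ for all }i>0\}.$$
For silting objects $T$ and $T'$ we write $T\geq T'$ if $T'\in\Ucal_T$ or, equivalently, if $\Ucal_{T'}\subseteq\Ucal_T$.
\end{definition}

This is a partial order on the isomorphism classes of basic silting objects. Each basic silting object has as many indecomposable summands as $A$, and if both $T$ and $T\oplus X$ are silting, then $X\in\add T$, see \cite[Section 2]{AI}. Moreover, $\Ucal_T$ is the aisle of a t-structure on $\mathsf{D}(A)$, and $\Hom(T,-)$ identifies its heart with the category of all $\End(T)$-modules \cite{HKM}. Under this identification the cohomology $H^0_T(Y)$ of an object $Y$ becomes $\Hom(T,Y)$.

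Let $T=U\oplus C$ be a basic silting object with $C\neq0$, and complete a minimal left $\add U$-approximation of $C$ to a triangle
\begin{equation}\label{mut}
C\ra U'\ra C^*\ra C[1].
\end{equation}
By \cite[Section 2.4]{AI}, the \emph{left mutation} $\mu_C(T)=U\oplus C^*$ is a basic silting object with $T>\mu_C(T)$.

\begin{lemma}\label{aisle}
In the situation above, the following statements hold.
\begin{enumerate}
\item $\Ucal_T[1]\subseteq\Ucal_{\mu_C(T)}$.
\item Let $C$ be indecomposable, and let $S$ be the simple top of the $\End(T)$-module $\Hom(T,C)$. If $Y\in\Ucal_T$ and $S$ is not a quotient of $\Hom(T,Y)$, then $Y\in\Ucal_{\mu_C(T)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\in\Ucal_T$. The triangle \eqref{mut} shows that $\Hom(C^*,Y[i])=0$ for $i\geq2$, and that $\Hom(C^*,Y[1])$ is the cokernel of $\Hom(U',Y)\to\Hom(C,Y)$. This gives (1).

For (2), factor $\Hom(T,Y)$ by the submodule generated by $\Hom(U,Y)$. The result has a finite filtration whose factors are direct sums of copies of $S$. It does not have $S$ as a quotient, so it is zero. Hence every map $C\to Y$ factors through an object of $\add U$, and therefore through $C\to U'$. Thus $\Hom(C^*,Y[1])=0$.
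\end{proof}

\subsection{Tilting modules}
A module $L$, not necessarily finite dimensional, is \emph{$n$-tilting} if $\pd L\leq n$, if $L^{(I)}\in L^\perp$ for all sets $I$, and if $A$ has a finite exact coresolution by modules in $\Add L$. Two tilting modules $L$ and $L'$ are \emph{equivalent} if $L^\perp=L'^\perp$. We call $L$ \emph{large} if it is not equivalent to a finite dimensional tilting module.

The finite dimensional tilting modules are precisely the silting objects whose cohomology is concentrated in degree zero. For such a module $T$ we have $T^\perp=\Ucal_T\cap\ModA$. We denote by $\tilt_nA$ the poset of isomorphism classes of basic finite dimensional $n$-tilting modules, and we set $\tilt A=\bigcup_{n}\tilt_nA$.

\begin{lemma}\label{module}
A basic silting object $T$ belongs to $\tilt A$ if and only if $A\geq T$ and $DA\in\Ucal_T$. In this case, $\pd T\leq n$ if and only if $(\ModA)[n]\subseteq\Ucal_T$.
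\end{lemma}

\begin{proof}
The first statement follows from the isomorphisms $\Hom(A,T[i])\cong H^i(T)$ and $\Hom(T,DA[i])\cong DH^{-i}(T)$. The second says that $\Ext_A^{n+i}(T,-)$ vanishes for all $i>0$.
\end{proof}

Recall that a subcategory of $\modA$ is \emph{resolving} if it contains $A$ and is closed under extensions, direct summands and kernels of epimorphisms.

\begin{theorem}\cite[Theorem 2.2]{AHT}\label{resolving}
Let $\Scal$ be a resolving subcategory of $\modA$ consisting of modules of projective dimension at most $n$. Then $\Scal^\perp=L^\perp$ for an $n$-tilting module $L$, and $\Scal={}^\perp(\Scal^\perp)\cap\modA$.
\end{theorem}

\section{From large modules to finite dimensional tilting modules}

In this section we use mutation to replace an arbitrary class of modules of bounded projective dimension by a single finite dimensional tilting module. The argument is related to the study of minimal tilting modules by Happel and Unger \cite{HU}, but it also applies to infinite dimensional modules.

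\begin{proposition}\label{descent}
Assume that $\tilt_nA$ has no infinite strictly descending chain. Let $\Mcal\subseteq\ModA$ be a class of modules of projective dimension at most $n$, and put
$$\Vcal=\{Y\in\Ucal_A\mid\Hom(M,Y[i])=0\text{ for all }M\in\Mcal,\ i>0\}.$$
Then there is a sequence $A=T_0>T_1>\dots>T_r$ in $\tilt_nA$ of left mutations at indecomposable summands such that $\Ucal_{T_r}=\Vcal$.
\end{proposition}

\begin{proof}
The class $\Vcal$ contains $DA$ and $(\ModA)[n]$. By Lemma~\ref{module}, every basic silting object $T$ with $\Vcal\subseteq\Ucal_T\subseteq\Ucal_A$ lies in $\tilt_nA$. The algebra $A$ itself is such an object. In view of the chain condition, it suffices to prove the following: if $\Vcal\subsetneq\Ucal_T\subseteq\Ucal_A$, then $\Vcal\subseteq\Ucal_{\mu_C(T)}$ for some indecomposable summand $C$ of $T$.

Choose $M\in\Mcal$ and $\ell\geq1$ such that $F=\Hom(M,-[\ell])$ does not vanish on $\Ucal_T$. Since $\Ucal_T\subseteq\Ucal_A$, we have $\ell\leq n$, so we may take $\ell$ to be maximal. Every $Y\in\Ucal_T$ fits into a triangle
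$$Y'\ra Y\ra H^0_T(Y)\ra Y'[1]$$
with $Y'\in\Ucal_T[1]$. By the maximality of $\ell$, both $F(Y')$ and $F(Y'[1])$ are zero, whence
\begin{equation}\label{top}
F(Y)\cong F(H^0_T(Y)).
\end{equation}
For the same reason, $F$ is right exact on the heart of $\Ucal_T$, and by \eqref{top} it is not zero there.

Every $\End(T)$-module has a finite filtration with semisimple factors. Thus $F(S^{(I)})\neq0$ for a simple $\End(T)$-module $S$ and a set $I$. The product $S^I$ formed in $\mathsf{D}(A)$ lies in the heart, where it is semisimple and contains $S^{(I)}$ as a direct summand. As $F$ commutes with products, we obtain $F(S)\neq0$.

Now let $Y\in\Vcal$. Then $F(H^0_T(Y))=0$ by \eqref{top}, and right exactness shows that $S$ is not a quotient of $H^0_T(Y)$. If $C$ is the indecomposable summand of $T$ corresponding to $S$, then $Y\in\Ucal_{\mu_C(T)}$ by Lemma~\ref{aisle}(2).
\end{proof}

We obtain a counterpart for tilting modules of the characterisations of $\tau$-tilting finite algebras in \cite{AMV} and of silting-discrete algebras in \cite{APV}. The method used for the last implication, namely intersecting a descending chain of classes in $\ModA$, is that of \cite[Theorem 4.8]{AMV}.

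\begin{theorem}\label{char}
For an algebra $A$ and an integer $n\geq0$, the following conditions are equivalent.
\begin{enumerate}
\item The set $\tilt_nA$ is finite.
\item The poset $\tilt_nA$ has no infinite strictly descending chain.
\item For every class $\Mcal\subseteq\ModA$ of modules of projective dimension at most $n$ there is $T\in\tilt_nA$ with $\Mcal^\perp=T^\perp$.
\item There are no large $n$-tilting $A$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is trivial. For (2) $\Rightarrow$ (1), apply Proposition~\ref{descent} with $\Mcal=\{T\}$ and $T\in\tilt_nA$. Here $\Vcal=\Ucal_T$, so $T$ is reached from $A$ by left mutations at indecomposable summands within $\tilt_nA$. The tree of all such sequences of mutations is finitely branching and has no infinite path. By K\"onig's lemma it is finite.

(2) $\Rightarrow$ (3) follows by intersecting the equality $\Ucal_{T_r}=\Vcal$ of Proposition~\ref{descent} with $\ModA$. For (3) $\Rightarrow$ (4), let $\Mcal$ consist of a given $n$-tilting module.

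(4) $\Rightarrow$ (2): Suppose that $T_1>T_2>\cdots$ is an infinite chain in $\tilt_nA$. The classes $\Scal_j={}^\perp(T_j^\perp)\cap\modA$ form an ascending chain of resolving subcategories, and $\Scal_j^\perp=T_j^\perp$. They consist of modules of projective dimension at most $n$, because $T_j^\perp$ contains all $n$-th cosyzygies. Hence Theorem~\ref{resolving} applies to $\Scal=\bigcup_j\Scal_j$. By (4), there is a finite dimensional tilting module $T$ such that
$$T^\perp=\Scal^\perp=\bigcap_jT_j^\perp.$$
Then $T$ lies in ${}^\perp(\Scal^\perp)\cap\modA=\Scal$, and so in some $\Scal_j$. This gives $T_j^\perp\subseteq T^\perp\subseteq T_{j+1}^\perp$, which contradicts $T_j>T_{j+1}$.
\end{proof}

\begin{corollary}\label{nolarge}
Assume that $A$ has no large tilting modules.
\begin{enumerate}
\item $\Findim A=\findim A=\sup\{\pd T\mid T\in\tilt A\}$.
\item Every self-orthogonal module $U\in\modA$ of finite projective dimension lies in $\add T$ for some $T\in\tilt A$.
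\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $M\in\ModA$ have finite projective dimension. By Theorem~\ref{char}, we have $M^\perp=T^\perp$ for some $T\in\tilt A$. If $d=\pd T$, this class contains all $d$-th cosyzygies, so $\pd M\leq d$. The remaining inequalities are trivial.

(2) Choose $T\in\tilt A$ with $U^\perp=T^\perp$. This class contains both $U$ and $T$, so $T\oplus U$ is self-orthogonal and hence silting. It follows that $U\in\add T$.
\end{proof}

\section{From Wakamatsu tilting modules to parallel arrows}

We now study sequences of mutations along which the projective dimension is not assumed to be bounded. For a basic algebra $\Gamma$, let $m(\Gamma)$ be the largest number of arrows in its quiver that go from one vertex to one \emph{different} vertex, with $m(\Gamma)=0$ if $\Gamma$ is local. Loops are not counted.

Given $T=U\oplus C$ in $\tilt A$ with $C\neq0$, we define silting objects $T_j=U\oplus C_j$ by
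\begin{equation}\label{chain}
T_0=T,\qquad T_{j+1}=\mu_{C_j}(T_j).
\end{equation}
They form a strictly descending chain, so the objects $C_j$ are pairwise non-isomorphic. We will bound their dimensions and then use the following consequence of Voigt's lemma \cite{G}: for each $d$, there are only finitely many isomorphism classes of $d$-dimensional modules $X$ with $\Ext^1_A(X,X)=0$. Indeed, such a module has an open orbit in its module variety.

\begin{proposition}\label{arrows}
If all the objects $T_j$ in \eqref{chain} lie in $\tilt A$, then the numbers $m(\End_A(T_j))$ are unbounded.
\end{proposition}

\begin{proof}
All terms of the mutation triangles are modules, so these triangles are short exact sequences
$$0\ra C_j\stackrel{\iota}{\ra}U_j\stackrel{\pi}{\ra}C_{j+1}\ra0$$
in which $\iota$ is a minimal left $\add U$-approximation. Let $\Lambda_j$ be the quotient of $\End_A(C_j)$ by the ideal of maps that factor through $\add U$. It is a basic algebra.

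We first show that $\Lambda_{j+1}$ is a quotient of $\Lambda_j$. Let $R$ be the algebra of those endomorphisms of $U_j$ that preserve the submodule $C_j$. The restriction $R\to\End_A(C_j)$ is surjective because $\iota$ is an approximation. The induced map $R\to\End_A(C_{j+1})$ is surjective because $\Ext^1_A(U_j,C_j)=0$. Suppose that the restriction of $g\in R$ factors through $\add U$. Then it has the form $s\iota$ with $s\colon U_j\to C_j$. Thus $g-\iota s$ vanishes on $C_j$, and it equals $t\pi$ for some $t\colon C_{j+1}\to U_j$. The endomorphism of $C_{j+1}$ induced by $g$ is $\pi t$, which factors through $U_j$. We obtain a surjection $\Lambda_j\to\Lambda_{j+1}$. In particular, $\dim\Lambda_j\leq\dim\Lambda_0$ for all $j$.

Now assume that $m(\End_A(T_j))\leq m$ for all $j$. Let $V$ be an indecomposable summand of $U$. Since $\iota$ is minimal, the multiplicity of $V$ in $U_j$ is the dimension of
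$$N=\Hom_A(C_j,V)\big/\rad(U,V)\Hom_A(C_j,U).$$
This is a right $\End_A(C_j)$-module. As $U$ and $C_j$ have no common summand, every composite $U\to C_j\to V$ is a radical map. Therefore $N$ is a $\Lambda_j$-module. Its top is
$$\Hom_A(C_j,V)\big/\big(\rad(U,V)\Hom_A(C_j,U)+\Hom_A(C_j,V)\rad(C_j,C_j)\big),$$
that is, the space of irreducible maps from $C_j$ to $V$ in $\add T_j$. So the multiplicity in this top of the simple module belonging to an indecomposable summand $X$ of $C_j$ is the number of arrows, in one direction, between the vertices $X$ and $V$ of the quiver of $\End_A(T_j)$. These vertices are distinct, and the multiplicity is at most $m$. Consequently, $N$ is a quotient of $\Lambda_j^{\,m}$. Summing over $V$, we get
$$\dim C_j\leq\dim U_j\leq m\cdot\dim\Lambda_0\cdot\dim U\qquad\text{for all }j.$$
The modules $C_j$ are pairwise non-isomorphic and have no self-extensions. This contradicts Voigt's lemma.
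\end{proof}

The next lemma provides chains to which the proposition applies. We say that $U$ \emph{resolves} $DA$ if there is an exact sequence
\begin{equation}\label{res}
\cdots\ra U^{-2}\ra U^{-1}\ra U^0\ra DA\ra0
\end{equation}
with all terms $U^{-i}$ in $\add U$.

\begin{lemma}\label{stay}
Let $T=U\oplus C\in\tilt A$ with $C\neq0$. If $U$ resolves $DA$, then all the objects $T_j$ in \eqref{chain} lie in $\tilt A$.
\end{lemma}

\begin{proof}
Put $r=\pd T+j$. By Lemma~\ref{module} and Lemma~\ref{aisle}(1), we have
$$(\ModA)[r]\subseteq\Ucal_T[j]\subseteq\Ucal_{T_j}.$$
The aisle $\Ucal_{T_j}$ also contains $U[i]$ for every $i\geq0$. By \eqref{res}, the module $DA$ is an iterated extension of $U^0,U^{-1}[1],\dots,U^{-r+1}[r-1]$ and an object of $(\ModA)[r]$. Hence $DA\in\Ucal_{T_j}$. Since $A\geq T\geq T_j$, the claim follows from Lemma~\ref{module}.
\end{proof}

\begin{definition}\cite{Wak,MR}
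A self-orthogonal module $U\in\modA$ is \emph{Wakamatsu tilting} if there is an exact sequence $0\to A\to W^0\to W^1\to\cdots$ with terms in $\add U$ that remains exact under $\Hom_A(-,U)$.
\end{definition}

The following fact is due to Wakamatsu \cite{Wak}. We include its short proof.

\begin{lemma}\label{wak}
Every Wakamatsu tilting module $U$ resolves $DA$.
\end{lemma}

\begin{proof}
Let $B=\End_A(U)$. The complex $\Hom_A(W^\bullet,U)$ is a projective resolution of the left $B$-module $U$, and applying $\Hom_B(-,U)$ to it gives back $W^\bullet$. Thus $\Hom_B(U,U)\cong A$ and $\Ext^i_B(U,U)=0$ for $i>0$. Let $P_\bullet$ be a projective resolution of the right $B$-module $DU$ with finite dimensional terms. Then $P_\bullet\otimes_BU$ is a complex in $\add U$ with homology $\Tor^B_i(DU,U)\cong D\Ext^i_B(U,U)$. It is therefore a resolution of $DA$.
\end{proof}

\begin{theorem}\label{dichotomy}
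Let $A$ be an algebra that satisfies one of the following conditions.
\begin{enumerate}
\item There is a Wakamatsu tilting module that is not tilting but lies in $\add T$ for some $T\in\tilt A$.
\item Some indecomposable projective module does not occur in the minimal projective resolution of $DA$.
\item Some module $U$ has infinitely many non-isomorphic indecomposable complements $X$ with $U\oplus X\in\tilt A$.
\end{enumerate}
Then for every $m$ there is $T'\in\tilt A$ such that the path algebra of the $m$-Kronecker quiver is a quotient of $\End_A(T')$.
\end{theorem}

\begin{proof}
If $m(\Gamma)\geq m\geq1$, then the $m$-Kronecker algebra is a quotient of $\Gamma$: factor out all vertices and arrows except for $m$ parallel arrows and their two end points. By Proposition~\ref{arrows}, it thus suffices to find a chain \eqref{chain} in $\tilt A$.

In case (1), we may assume that the Wakamatsu tilting module $U$ is basic. Then $T=U\oplus C$ with $C\neq0$, and Lemmas~\ref{stay} and~\ref{wak} apply. In case (2), let $U$ be the direct sum of the indecomposable projective modules that do occur. Then $A=U\oplus C$ with $C\neq0$, and $U$ resolves $DA$, so Lemma~\ref{stay} applies. In case (3), by \cite{CHU} the indecomposable complements can be numbered $X_0,X_1,\dots$ in such a way that $X_{j+1}$ is the cokernel of an injective minimal left $\add U$-approximation of $X_j$. Hence the modules $U\oplus X_j$ form a chain \eqref{chain}.
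\end{proof}

Recall that $A$ satisfies the \emph{generalised Nakayama conjecture} if every indecomposable injective module occurs in the minimal injective coresolution of $A$. By duality, this fails exactly when $A^{\mathrm{op}}$ satisfies condition (2) above. Tilting modules induce derived equivalences, and derived equivalence passes to opposite algebras. We obtain the following.

\begin{corollary}\label{gnc}
If $A$ is a counterexample to the generalised Nakayama conjecture, then for every $m$ it is derived equivalent to an algebra having the $m$-Kronecker algebra as a quotient. In particular, $A$ is derived equivalent to a strictly wild algebra.
\end{corollary}

\section{Silting-discrete algebras}

We now combine the two preceding sections.

\begin{definition}\cite{A,AM}
An algebra $A$ is \emph{silting-discrete} if for every $n\geq0$ there are only finitely many isomorphism classes of basic silting objects $T$ with $A\geq T\geq A[n]$.
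\end{definition}

The duality $\mathbf{R}\!\Hom_A(-,A)$ shows that $A$ is silting-discrete if and only if $A^{\mathrm{op}}$ is. Recall that an algebra is \emph{$\tau$-tilting finite} if it has finitely many basic $\tau$-tilting modules or, equivalently, finitely many finite dimensional bricks up to isomorphism \cite{DIJ}. We need the following known result.

\begin{theorem}\cite[Theorem 2.4]{AM}, \cite[Theorem 3.2]{AIR}\label{am}
If $A$ is silting-discrete, then $\End_A(T)$ is $\tau$-tilting finite for every $T\in\tilt A$.
\end{theorem}

\begin{example}
Local algebras, representation-finite symmetric algebras, derived-discrete algebras of finite global dimension, and preprojective algebras of types $D_{2n}$, $E_7$ and $E_8$ are silting-discrete; see \cite[Section 1.6.2]{HW} for a survey. For these particular families the statements below can be checked directly. The theorem shows that they follow from silting-discreteness alone.
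\end{example}

\begin{theorem}\label{main}
Let $A$ be a silting-discrete algebra.
\begin{enumerate}
\item Every Wakamatsu tilting module of finite projective dimension is tilting.
\item $A$ satisfies the generalised Nakayama conjecture.
\item Every almost complete tilting module has only finitely many indecomposable complements up to isomorphism.
\item $\Findim A=\findim A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $T\in\tilt_nA$ satisfies $A\geq T\geq A[n]$ by Lemma~\ref{module}. Hence $\tilt_nA$ is finite for all $n$, and by Theorem~\ref{char} there are no large tilting modules. Statement (4) is now Corollary~\ref{nolarge}(1).

The $2$-Kronecker algebra has infinitely many bricks, so it is not a quotient of a $\tau$-tilting finite algebra. By Theorem~\ref{am}, none of the three conditions in Theorem~\ref{dichotomy} holds for $A$, and the same is true for $A^{\mathrm{op}}$. This proves (2) and (3). Finally, let $U$ be a Wakamatsu tilting module of finite projective dimension. By Corollary~\ref{nolarge}(2), it lies in $\add T$ for some $T\in\tilt A$. As condition (1) of Theorem~\ref{dichotomy} does not hold, $U$ is tilting.
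\end{proof}

\begin{corollary}\label{gor}
Let $A$ be silting-discrete, and suppose that every term of the minimal injective coresolution of $A$ has finite projective dimension. Then $A$ has finite injective dimension on both sides. If all these terms are projective, then $A$ is self-injective.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(2), every indecomposable injective module occurs in the coresolution. This gives the last statement, and it shows that $\pd DA<\infty$, that is, the left module $A$ has finite injective dimension. The module $DA$ is Wakamatsu tilting, so it is tilting by Theorem~\ref{main}(1). Thus the right module $A$ has a finite coresolution by modules in $\add DA$.
\end{proof}

In particular, the Nakayama conjecture, the Auslander--Gorenstein conjecture and the Gorenstein symmetry conjecture hold for silting-discrete algebras. The next example shows that the absence of large tilting modules, which is all that was used for Theorem~\ref{main}(4), does not suffice for the other statements.

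\begin{example}\label{ex}
By \cite[Theorem 1.1]{O2} and extension of scalars, over a suitable algebraically closed field of characteristic two there is a symmetric algebra $\Lambda$ with a non-projective self-orthogonal module $M$. We may take $\Lambda$ to be basic and $M$ to be indecomposable. The algebra $A=\End_\Lambda(\Lambda\oplus M)$ has infinite dominant dimension \cite{Mu}. Write $A=Q\oplus P$, where $Q$ is projective-injective and $P$ is indecomposable and not injective.

Every tilting module has $Q$ as a direct summand. By \cite{CHU}, the indecomposable complements of $Q$ are the cosyzygies $\Omega^{-j}P$ with $j\geq0$, and $\pd\Omega^{-j}P=j$. So $\tilt_nA$ has exactly $n+1$ elements, and $A$ has no large tilting modules by Theorem~\ref{char}. On the other hand, $Q$ is a projective Wakamatsu tilting module that is not tilting. By Proposition~\ref{arrows}, the quivers of the algebras $\End_A(Q\oplus\Omega^{-j}P)$ contain arbitrarily many parallel arrows.
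\end{example}

\begin{remark}\label{open}
By Theorem~\ref{char} and Corollary~\ref{nolarge}, a silting-discrete algebra has finite finitistic dimension if and only if $\tilt A$ is finite, and this holds if and only if $\tilt A$ has no infinite descending chain. Proposition~\ref{arrows} rules out the chains \eqref{chain}, in which the same part of the tilting module is mutated at every step. It says nothing about chains in which the mutated summands keep changing, and we have not been able to exclude these. Does every silting-discrete algebra have only finitely many basic tilting modules?
\end{remark}

\end{document}
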